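\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}

\title[Lattice paths and Wilf equivalence]{Lattice paths, the
Backelin--West--Xin map and Wilf equivalence for involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The map $\phi^*$ of Backelin, West and Xin rids a rook placement on a
Ferrers board of the pattern $k\cdots21$, one occurrence at a time.
Bousquet-M\'elou and Steingr\'{\i}msson proved that $\phi^*$ commutes
with taking inverses, and deduced that the prefixes $12\cdots k$ and
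$k\cdots21$ are equally restrictive for involutions.

We give a short, self-contained proof of both results, which uses
neither tableaux nor growth diagrams. One step of $\phi^*$ takes the
lowest lattice path of maximal weight in a rectangle, and moves its
dots from its peaks to its valleys. This turns it into the highest
path of maximal weight. The commutation theorem and the bijection of
Backelin, West and Xin both follow from this observation.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi=\pi_1\cdots\pi_n$ \emph{contains} the pattern
$\tau=\tau_1\cdots\tau_k$ if some $k$ of its letters, read from left
to right, are in the same relative order as the letters of $\tau$.
Otherwise it \emph{avoids} $\tau$. Thus $31524$ contains $213$ and
avoids $321$. If $\alpha$ has length $k$, we write
$\alpha\oplus\sigma$ for the permutation made of $\alpha$ followed by
$\sigma$, the letters of $\sigma$ being increased by $k$.

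Backelin, West and Xin~\cite{bwx}, extending work of Babson and
West~\cite{bw}, showed that $12\cdots k\oplus\sigma$ and
$k\cdots21\oplus\sigma$ are avoided by the same number of permutations
of each length. Their main tool is a recursively defined map $\phi^*$
on rook placements. Jaggard~\cite{jaggard} obtained the same identity
for involutions when $k\le3$, and conjectured it in general.
Bousquet-M\'elou and Steingr\'{\i}msson~\cite{bms} settled the
conjecture by proving that $\phi^*$ commutes with taking inverses.
Their proof is a long analysis of two decreasing subsequences, first in
permutations and then on Ferrers boards, and they asked for a
description of $\phi^*$ that would explain the result.

Later proofs go through Fomin's growth diagrams.
Krattenthaler~\cite{kratt} derived the enumerative statement from a
different bijection. His argument is short once growth diagrams and
Greene's theorem are granted, but it does not concern $\phi^*$. Bloom
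and Saracino~\cite{bs} then showed that $\phi^*$ is computed by a
growth diagram with a modified local rule. The commutation is clear in
their description, and the work lies in identifying it with $\phi^*$,
for which they develop a theory of pivots. Their rule was recently
extended to fillings by Dobner~\cite{dobner}, in connection with
cylindric tableaux.

\smallskip
Here we work directly with $\phi^*$, and replace decreasing
subsequences by the lattice paths that run through them. The proof then
comes down to two lemmas (Lemmas~\ref{key} and~\ref{crossing}), and
both rest on the fact that peaks and valleys alternate along a path.
Ferrers boards need no separate treatment. The same two lemmas give the
bijection of~\cite{bwx}, so that no earlier result is assumed.

Several ingredients are borrowed. The exchange of prefixes
(Proposition~\ref{prefix}) comes from~\cite{bw,bwx,jaggard}. We
follow~\cite{bms} in deriving the global commutation from a local one.
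It was also discovered there that the two subsequences involved meet in
a segment, and that this segment has the same replacement in both.
Staircase paths through the moving dots are used to delimit regions in
de~Mier's adaptation~\cite{demier} of the proof in~\cite{bwx}. Finally,
extremal geodesics and path crossing are standard tools in last passage
percolation (see for instance~\cite{dauvergne}). What we believe to be
new is Lemma~\ref{key}, and the way the theorems are deduced from it.

\section{Wilf equivalence and the map $\phi^*$}\label{sec-wilf}

We begin with the enumerative result of~\cite{bms}. For a set $\Sigma$
of patterns, which may include the empty pattern, let
$\alpha\oplus\Sigma=\{\alpha\oplus\sigma:\sigma\in\Sigma\}$.

\begin{thm}\label{thm-inv}
For all $k\ge1$ and $n\ge0$, and every set $\Sigma$ of patterns, the
sets $12\cdots k\oplus\Sigma$ and $k\cdots21\oplus\Sigma$ are avoided
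by the same number of involutions of length~$n$.
\end{thm}

Let $\N=\{0,1,2,\ldots\}$, and order $\N^2$ componentwise. The point
$(x,y)$ lies in column $x$ and row $y$, and is a \emph{cell} if
$x,y\ge1$. A \emph{(Ferrers) board} $\lambda$ is a finite set of cells
that contains, with each cell, all smaller cells. A \emph{placement} on
$\lambda$ is a subset of $\lambda$, whose elements are called
\emph{dots}, with at most one dot in each row and each column. Its
\emph{type} records which rows and which columns are occupied. The full
placements of~\cite{bwx,bms} are those where all of them are. A
permutation $\pi$ is identified with the placement $\{(i,\pi_i)\}$ on a
square board.

An \emph{occurrence} of $\tau$ in a placement $p$ is a set of dots that
form the pattern $\tau$ and are all less than or equal to one cell of
$\lambda$. The \emph{inverse} $p'$ of $p$ is its image under the
reflection $(x,y)\mapsto(y,x)$. It is a placement on the reflected
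board $\lambda'$. Boards and placements fixed by the reflection are
called \emph{symmetric}.

Given two patterns, or sets of patterns, $S$ and $T$, we write
$S\sim T$ if, on every symmetric board and for every type, $S$ and $T$
are avoided by the same number of symmetric placements of that type. We
include the usual proof of the next result~\cite{bw,bwx,jaggard}.

\begin{prop}[\textbf{Prefix exchange}]\label{prefix}
Let $\alpha$ and $\beta$ be nonempty involutions with
$\alpha\sim\beta$. Then $\alpha\oplus\Sigma\sim\beta\oplus\Sigma$ for
every set $\Sigma$ of patterns.
\end{prop}

\begin{proof}
If $\Sigma$ contains the empty pattern, this is the hypothesis, so
assume it does not. A symmetric placement avoids $\alpha\oplus\sigma$
if and only if it avoids $\alpha\oplus\sigma^{-1}$, and likewise for
$\beta$. Hence we may take $\Sigma$ closed under inversion.

Say that an occurrence of a pattern of $\Sigma$ \emph{covers} the cells
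lying strictly below and strictly to the left of all its dots. For a
symmetric placement $p$, the covered cells form a symmetric board
$\mu=\mu(p)$. Clearly $p$ avoids $\alpha\oplus\Sigma$ if and only if
the placement $p\cap\mu$ on $\mu$ avoids $\alpha$, and likewise for
$\beta$.

Suppose that $q$ has the same dots as $p$ outside $\mu$. An occurrence
in $p$ that covers a maximal cell of $\mu$ has no dot in $\mu$, so
$\mu(q)\supseteq\mu$. An occurrence in $q$ either is an occurrence in
$p$ or has a dot in $\mu$, so $\mu(q)\subseteq\mu$. Now group the
symmetric placements of a given type according to $\mu$ and to their
dots outside $\mu$. We have just seen that, within a group, $p\cap\mu$
ranges over all symmetric placements on $\mu$ of a certain type. It
remains to apply $\alpha\sim\beta$ to each group.
\end{proof}

From now on $k\ge2$ is fixed.

\begin{defin}[\textbf{The maps $\phi$ and $\phi^*$}]
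Suppose that $p$ contains $k\cdots21$. Among the occurrences
$(x_1,y_1),\ldots,(x_k,y_k)$ of this pattern, listed from left to
right, choose the one for which $y_1\cdots y_k$ is lexicographically
least. Then $\phi(p)$ is obtained by replacing these dots with
\begin{equation}\label{newdots}
(x_1,y_2),\ \ldots,\ (x_{k-1},y_k),\ (x_k,y_1).
\end{equation}
For any placement $p$, we obtain $\phi^*(p)$ by applying $\phi$ for as
long as $k\cdots21$ occurs.
\end{defin}

Whichever occurrence is chosen, the replacement~\eqref{newdots}
preserves the type, and increases the quantity
$m(p)=\sum_{(x,y)\in p}xy$ by $\sum_{i<k}(x_k-x_i)(y_i-y_{i+1})>0$.
Hence the process stops. With $k=4$, the running example of~\cite{bms}
is
$$
7\,\un4\,6\,\un3\,5\,\un2\,\un1\ \longrightarrow\
\un7\,\un3\,6\,\un2\,5\,\un1\,4\ \longrightarrow\ 3\,2\,6\,1\,5\,7\,4 .
$$
We shall prove the following two theorems. The first is due to
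Backelin, West and Xin, and the second is the main result
of~\cite{bms}.

\begin{thm}[\textbf{The BWX bijection}]\label{thm-bwx}
On any board, $\phi^*$ maps the placements avoiding $(k-1)\cdots21k$
bijectively onto the placements avoiding $k\cdots21$.
\end{thm}

\begin{thm}[\textbf{Global commutation}]\label{thm-global}
Every placement $p$, on any board, satisfies $\phi^*(p')=\phi^*(p)'$.
\end{thm}

Let us check that they imply Theorem~\ref{thm-inv}. If $p$ avoids the
involution $(k-1)\cdots21k$ on a symmetric board, then so does $p'$. By
the two theorems, $p=p'$ if and only if $\phi^*(p)=\phi^*(p)'$.
Therefore $k\cdots21\sim(k-1)\cdots21\oplus1$. Proposition~\ref{prefix}
and an induction on $k$ give $k\cdots21\sim12\cdots k$, and one more
application of the proposition gives Theorem~\ref{thm-inv}.

\section{From local to global: shifts at critical cells}
\label{sec-shifts}

The definition of $\phi$ treats rows and columns differently. In this
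section we show that $\phi$ belongs to a family of moves whose
definition does not.

A \emph{path} is a sequence of points of $\N^2$ joined by east steps
$(1,0)$ and south steps $(0,-1)$. A \emph{peak} is a point where the
path turns from east to south, and a \emph{valley} is a point where it
turns from south to east. Given a placement $p$, the \emph{weight}
$w_p(W)$ of a path $W$ is the number of dots on it. A \emph{geodesic}
is a path of maximal weight among those with the same endpoints.

A path has exactly one point on each line of slope $1$ between its
endpoints. This allows us to say where one path is below another, and
two paths cannot change sides without meeting. For paths with the same
endpoints, we write $V\preceq W$ if $V$ is nowhere above $W$. The lower
and upper envelopes of two such paths are again paths, and have
together the same total weight as the original two. So the envelopes of
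two geodesics are geodesics, and between given endpoints there is a
\emph{lowest} and a \emph{highest} geodesic. We use two simple facts.
\begin{itemize}
\item[(G1)] A subpath of a geodesic is a geodesic, and a subpath of a
lowest geodesic is a lowest geodesic. Otherwise we could replace it by
a heavier or a lower one.
\item[(G2)] The peaks of a lowest geodesic are dots, because an empty
peak $z$ can be replaced by $z-(1,1)$ with no loss of weight. In the
same way, the valleys of a highest geodesic are dots.
\end{itemize}

For $c=(x,y)\in\N^2$, a \emph{$c$-path} is a path from $(0,y)$ to
$(x,0)$, and a \emph{$c$-geodesic} is a geodesic with these endpoints.
Its weight $L_p(c)$ is the greatest length of a decreasing sequence of
dots that are all $\le c$. Note that $L_p$ is weakly increasing, and
grows by at most $1$ from a point to its neighbour.

A $c$-path $Z$ is \emph{proper} if its first step is east and its last
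step is south. It then has one more peak than it has valleys. The peaks
occupy the same rows and columns as the valleys together with $c$, and
these rows and columns cover $Z$. Hence, if $c\in\lambda$ and all the
peaks are dots of $p$, then $Z$ carries no other dot, and
$$
q=\bigl(p\setminus\{\text{peaks of }Z\}\bigr)\cup
\{\text{valleys of }Z\}\cup\{c\}
$$
is a placement. We say that $q$ is obtained by \emph{flipping} $Z$. If
there are $k$ peaks, this is the replacement~\eqref{newdots}, and $c$
is not on $Z$. Conversely, if $c$ and the valleys of $Z$ are dots of a
placement $q$, then $Z$ carries no other dot of $q$, and the flip can
be undone.

\begin{defin}[\textbf{Critical cells and shifts}]
A cell $c=(x,y)$ of $\lambda$ is \emph{critical} for $p$ if
$L_p(c)=k$, while $L_p(x-1,y)<k$ and $L_p(x,y-1)<k$. In this case every
$c$-geodesic has a dot in row $y$ and a dot in column $x$, and so is
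proper. By (G2), the lowest $c$-geodesic can be flipped, and it has $k$
peaks. The resulting placement is the \emph{shift} of $p$ at $c$,
denoted by $\phi_c(p)$.
\end{defin}

The critical cells are the minimal cells of $\lambda$ at which
$L_p\ge k$. Thus $p$ avoids $k\cdots21$ if and only if it has no
critical cell.

\begin{lemma}[\textbf{The map $\phi$ is a shift}]\label{phi-shift}
If $p$ contains $k\cdots21$, then $\phi(p)=\phi_c(p)$, where $c$ is the
critical cell lying in the lowest row.
\end{lemma}

\begin{proof}
Let $c=(x,y)$, let $Z$ be the lowest $c$-geodesic, and let
$a_1,\ldots,a_k$ be its peaks from left to right. Let $b_1,\ldots,b_k$
be the occurrence chosen by $\phi$, and let $e\in\lambda$ be the cell
in the row of $b_1$ and the column of $b_k$. The dot $b_1$ is not
higher than $a_1$, which is in row $y$, and $L_p(e)\ge k$. By the
choice of $c$, it follows that $b_1=a_1$, that $e\ge c$, and that
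$L_p(e)=k$.

Prolong $Z$ along row $0$ into an $e$-path. This path is a geodesic. It
is the lowest one, because any lower $e$-path also passes through
$(x,0)$. Another $e$-geodesic $W$ runs through $b_1,\ldots,b_k$, going
first south and then east from each dot to the next. Suppose that
$b_i\ne a_i$, with $i$ minimal. Then $b_i$ is lower than $a_i$, so
after $a_{i-1}$ the path $W$ continues south at the point where $Z$
turns east. Thus $W$ passes below $Z$, a contradiction.
\end{proof}

The next theorem is proved in Section~\ref{sec-local}. Its counterpart
in~\cite{bms} deals, in our terms, with the lowest and the leftmost
critical cells.

\begin{thm}[\textbf{Local commutation}]\label{thm-local}
Let $c$ and $d$ be distinct critical cells of $p$. Then $d$ is critical
for $\phi_c(p)$, the cell $c$ is critical for $\phi_d(p)$, and
$$
\phi_d(\phi_c(p))=\phi_c(\phi_d(p)).
$$
\end{thm}

We pass to a global statement by the classical diamond
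argument~\cite{newman}.

\begin{cor}\label{confluence}
Starting from $p$, perform shifts at critical cells, chosen in any way,
until no critical cell is left. The result is always $\phi^*(p)$.
\end{cor}

\begin{proof}
Shifts increase $m$, which is bounded on a given board, so the process
stops. We show that its result is unique, by decreasing induction on
$m(p)$. Consider two runs, beginning with $\phi_c$ and $\phi_d$. By
induction, their results depend only on $\phi_c(p)$ and $\phi_d(p)$
respectively. If $c=d$ we are done. If not, both runs can be continued
through the placement $\phi_d(\phi_c(p))=\phi_c(\phi_d(p))$, so the
results agree. By Lemma~\ref{phi-shift}, one of the runs computes
$\phi^*(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
The reflection $(x,y)\mapsto(y,x)$ sends paths to paths, read
backwards. It preserves weights, peaks, valleys and the order
$\preceq$. Hence it sends a run of shifts starting from $p$ to a run of
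shifts starting from $p'$, and Corollary~\ref{confluence} applies.
\end{proof}

\section{The local commutation of shifts}\label{sec-local}

We first illustrate the proof of Theorem~\ref{thm-local} on the
permutation of Section~\ref{sec-wilf}.

\medskip\noindent\textbf{Example.}
Let $p=7463521$ and $k=4$ (Figure~\ref{fig}). The critical cells are
$c=(6,7)$ and $d=(7,4)$. Their lowest geodesics $Z$ and $Y$ have to
cross, and they do so along a common subpath $M$, from $u=(1,4)$ to
$v=(6,1)$. In $\phi_c(p)=4362571$, the lowest $d$-geodesic is $Y$ with
$M$ replaced by another path $\wt M$. In $\phi_d(p)=7362514$, the
lowest $c$-geodesic is $Z$ with $M$ replaced by the same path $\wt M$.
In both cases the second flip gives $3261574$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\draw[gray!30] (0,0) grid (7,7);
\draw[line width=3pt,gray!55]
 (0,7)--(1,7)--(1,4)--(2,4)--(2,3)--(4,3)--(4,2)--(6,2)--(6,0);
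\draw[thick]
 (0,4)--(2,4)--(2,3)--(4,3)--(4,2)--(6,2)--(6,1)--(7,1)--(7,0);
\foreach \x/\y in {1/7,2/4,3/6,4/3,5/5,6/2,7/1}
 {\fill (\x,\y) circle (0.22);}
\node[above] at (6,7) {$c$}; \node[right] at (7,4) {$d$};
\node[below left] at (1.2,4) {$u$}; \node[left] at (6,1) {$v$};
\node[left] at (0,7) {$Z$}; \node[left] at (0,4) {$Y$};
\node at (3.5,-1) {$p$};
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw[gray!30] (0,0) grid (7,7);
\draw[thick]
 (0,4)--(1,4)--(1,3)--(2,3)--(2,2)--(4,2)--(4,1)--(7,1)--(7,0);
\foreach \x/\y in {1/4,2/3,3/6,4/2,5/5,6/7,7/1}
 {\fill (\x,\y) circle (0.22);}
\node[above] at (1,4.1) {$u$}; \node[above] at (6,1.1) {$v$};
\node at (3.5,-1) {$\phi_c(p)$};
\end{scope}
\begin{scope}[xshift=19cm]
\draw[gray!30] (0,0) grid (7,7);
\draw[line width=3pt,gray!55]
 (0,7)--(1,7)--(1,3)--(2,3)--(2,2)--(4,2)--(4,1)--(6,1)--(6,0);
\foreach \x/\y in {1/7,2/3,3/6,4/2,5/5,6/1,7/4}
 {\fill (\x,\y) circle (0.22);}
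\node[right] at (1,4) {$u$}; \node[above] at (6,1.1) {$v$};
\node at (3.5,-1) {$\phi_d(p)$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Lowest $c$-geodesics (grey) and lowest $d$-geodesics (black),
before and after a shift.}
\label{fig}
\end{figure}

In the next two subsections, $c=(x,y)$ is a cell of $\lambda$, not
assumed to be critical, and $Z$ is a proper $c$-path with $k$ peaks,
all of which are dots of $p$. We denote by $q$ the placement obtained
by flipping $Z$, and let $r=q\setminus\{c\}$. Thus $p$ and $r$ agree
outside $Z$. On $Z$, the dots of $p$ are the peaks and the dots of $r$
are the valleys.

\subsection{A geodesic after its own flip}

\begin{lemma}[\textbf{The key lemma}]\label{key}
The path $Z$ is the lowest $c$-geodesic for $p$ if and only if it is
the highest $c$-geodesic for $r$.
\end{lemma}

\begin{proof}
A \emph{detour} is a path $D$ with at least two steps that meets $Z$ at
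its two endpoints and nowhere else. It runs either above or below $Z$.
Let $U$ be the subpath of $Z$ with the same endpoints, and call
$w(U)-w(D)$ the \emph{cost} of $D$. Every $c$-path is obtained from $Z$
by making some detours, and its weight is that of $Z$ minus their total
cost. Therefore:
\begin{itemize}
\item[--] $Z$ is the lowest geodesic if and only if all detours above
it cost at least $0$ and all detours below it cost at least $1$;
\item[--] $Z$ is the highest geodesic if and only if all detours above
it cost at least $1$ and all detours below it cost at least $0$.
\end{itemize}
If $D$ is above $Z$, then $U$ starts with a south step and ends with an
east step. Between its endpoints it has one more valley than it has
peaks, so $D$ costs one more for $r$ than for $p$. If $D$ is below $Z$,
then $U$ starts with an east step and ends with a south step, so $D$
costs one less for $r$ than for $p$. Hence the first condition for $p$
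is the second condition for $r$.
\end{proof}

\subsection{The other geodesics after a flip}

We say that the point $d=(a,b)\in\N^2$ is \emph{beside} $c$ if exactly
one of the inequalities $a<x$ and $b<y$ holds.

\begin{lemma}[\textbf{The crossing lemma}]\label{crossing}
Assume that $Z$ is the lowest $c$-geodesic for $p$, and let $d$ be
beside $c$.
\begin{enumerate}
\item[(i)] We have $L_q(d)=L_p(d)$.
\item[(ii)] The lowest $d$-geodesic $Y$ for $p$ meets $Z$ in a subpath
$M$, possibly a single point. The lowest $d$-geodesic for $q$ is
obtained from $Y$ by replacing $M$ with the lowest geodesic for $q$
that has the same endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\ge x$ and $b<y$. No $d$-path contains
$c$, so $d$-paths have the same weights for $q$ and for $r$.

A $d$-path $W$ starts strictly below $Z$, and it cannot pass below the
endpoint $(x,0)$ of $Z$. So it meets $Z$. Let $u$ and $v$ be the first
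and last common points, and let $\ov W$ be the $d$-path that follows
$W$ up to $u$, then $Z$ up to $v$, and then $W$ again. By
Lemma~\ref{key}, $Z$ is a geodesic for both $p$ and $r$, so (G1) gives
\begin{equation}\label{better}
w_p(\ov W)\ge w_p(W)\qquad\text{and}\qquad w_q(\ov W)\ge w_q(W).
\end{equation}
Since $W$ comes from below, it reaches $u$ by an east step, and $Z$
reaches $u$ by a south step. If $v\ne(x,0)$, then $W$ is above $Z$
after $v$, so it leaves $v$ by an east step, and $Z$ leaves $v$ by a
south step. If $v=(x,0)$, then $Z$ ends at $v$ with a south step. In
both cases $Z$ has as many peaks as valleys from $u$ to $v$ inclusive,
whence
\begin{equation}\label{same}
w_p(\ov W)=w_q(\ov W).
\end{equation}
Statement (i) follows from~\eqref{better} and~\eqref{same}.

By (G1), the lowest geodesics $Y$ and $Z$ coincide between any two
common points. Thus $Y\cap Z$ is a path $M$, and $Y=\ov Y$. Let $V$ be
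the lowest $d$-geodesic for $q$. By (i), \eqref{better}
and~\eqref{same}, $Y$ is a geodesic for $q$ and $\ov V$ is a geodesic
for $p$. Consequently
$$
V\preceq Y\preceq\ov V.
$$
The two outer paths coincide up to the first point of $V$ on $Z$, and
again from its last point on $Z$ onwards. So $Y$ coincides with them
there, and these two points are the endpoints of $M$. Between them, $V$
is a lowest geodesic for $q$ by (G1).
\end{proof}

\subsection{The composition of two shifts}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Distinct critical cells are incomparable, so we may take $c=(x,y)$ and
$d=(a,b)$ with $x<a$ and $b<y$. The points $d$, $(a-1,b)$ and $(a,b-1)$
are all beside $c$. By Lemma~\ref{crossing}(i), $d$ is critical for
$\phi_c(p)$. In the same way, $c$ is critical for $\phi_d(p)$.

Let $Z$ and $Y$ be the lowest $c$- and $d$-geodesics for $p$. They meet
in a path $M$, say from $u$ to $v$, and $v\neq(x,0)$ because $Y$ is
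proper. Let $R$ be the rectangle with opposite corners $u$ and $v$. It
contains neither $c$ nor $d$. We saw in the proof of
Lemma~\ref{crossing} that $Z$ reaches $u$ and leaves $v$ by south
steps, while $Y$ does so by east steps. Hence $Z\cap R=Y\cap R=M$. The
two flips act alike on the interior points of $M$, so $\phi_c(p)$ and
$\phi_d(p)$ agree on $R\setminus\{u,v\}$. They therefore have the same
lowest geodesic $\wt M$ from $u$ to $v$. By Lemma~\ref{crossing}(ii),
\begin{itemize}
\item[--] the composition $\phi_d\circ\phi_c$ flips $Z$, and then $Y$
with $M$ replaced by $\wt M$;
\item[--] the composition $\phi_c\circ\phi_d$ flips $Y$, and then $Z$
with $M$ replaced by $\wt M$.
\end{itemize}

It remains to note that the effect of a flip is additive along the
path. Write a placement as the formal sum of the symbols $[z]$ of its
dots. For a path $W$, let $\delta(W)$ be the sum of $[s]-[t]$ over its
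east steps $s\to t$. For a proper $c$-path this sum telescopes to
$[(0,y)]$ plus the valleys minus the peaks. So flipping $W$ adds
$\delta(W)+\varepsilon_c$ to the placement, where
$\varepsilon_c=[c]-[(0,y)]$ depends only on $c$. Both compositions thus
send $p$ to
\[
p+\varepsilon_c+\varepsilon_d+\delta(Z)+\delta(Y)-\delta(M)+\delta(\wt M).
\qedhere
\]
\end{proof}

\noindent\textbf{Note.} The proof of Theorem~\ref{thm-global} is now
complete. The last section is needed only to make the proof of
Theorem~\ref{thm-inv} independent of~\cite{bwx}.

\section{The BWX bijection: from one cell to the whole board}

Call a dot $e$ of $p$ a \emph{cap} if $L_p(e-(1,1))\ge k-1$, that is,
if $e$ is the last dot of an occurrence of $(k-1)\cdots21k$. For a
board $\mu\subseteq\lambda$, let $\X_\mu$ be the set of placements $p$
on $\lambda$ such that $L_p<k$ on $\mu$ and $p$ has no cap outside
$\mu$. Then $\X_\emptyset$ consists of the placements avoiding
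$(k-1)\cdots21k$, and $\X_\lambda$ of those avoiding $k\cdots21$.

\begin{prop}\label{one-cell}
Let $\mu$ and $\nu=\mu\cup\{c\}$ be boards contained in $\lambda$, with
$c\notin\mu$. Then $\phi_c$ is a bijection from $\X_\mu\setminus\X_\nu$
to $\X_\nu\setminus\X_\mu$.
\end{prop}

\begin{proof}
Let $c=(x,y)$. Call a pair $(p,q)$ \emph{linked} if $q$ is obtained
from $p$ by flipping a proper $c$-path with $k$ peaks that satisfies
the equivalent conditions of Lemma~\ref{key}. Either member of a linked
pair determines the path, and hence the other member.

If $p\in\X_\mu\setminus\X_\nu$, then $c$ is critical for $p$, and
$(p,\phi_c(p))$ is linked. If $q\in\X_\nu\setminus\X_\mu$, then $c$ is
a cap of $q$ and $L_q(c)<k$. So the highest $c$-geodesic for
$q\setminus\{c\}$ has weight $k-1$. By (G2) its valleys are dots. None
of them can be in row $0$ or column $0$, so this path is proper, and it
has exactly $k-1$ valleys. Undoing the flip gives a linked pair
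$(p,q)$.

Now let $(p,q)$ be any linked pair. We have $p\notin\X_\nu$, since
$L_p(c)=k$, and $q\notin\X_\mu$, since $c$ is a cap of $q$. It remains
to show that $p\in\X_\mu$ if and only if $q\in\X_\nu$. We compare the
two conditions at $c$, on $\mu$, and outside $\nu$.
\begin{itemize}
\item[--] Both hold at $c$. Indeed $c$ is not a dot of $p$, and
$L_q(c)=k-1$ by Lemma~\ref{key}, because a $c$-path through $c$ carries
no other dot of $q$.
\item[--] Every cell of $\mu$ is either beside $c$ or smaller than
$(x-1,y)$, which is a cell of $\mu$ beside $c$. By
Lemma~\ref{crossing}(i), $L_p<k$ on $\mu$ if and only if $L_q<k$
on~$\mu$.
\item[--] Outside $\nu$, the placements $p$ and $q$ have the same dots.
Such a dot $e$ is not $\le c$, so $e-(1,1)$ is either beside $c$ or
$\ge c$. In the first case, Lemma~\ref{crossing}(i) shows that $e$ is a
cap of both placements or of neither. In the second case it is a cap of
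both.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bwx}]
Extend the map of Proposition~\ref{one-cell} by the identity on
$\X_\mu\cap\X_\nu$, to get a bijection from $\X_\mu$ to $\X_\nu$. Build
$\lambda$ one cell at a time, and compose these bijections. The
resulting bijection from $\X_\emptyset$ to $\X_\lambda$ acts on each
placement by a sequence of shifts, after which no critical cell is
left. By Corollary~\ref{confluence}, it coincides with $\phi^*$.
\end{proof}

\end{document}
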